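\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\Sm}{\mathbb S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Replica invariants of Floquet topological insulators]
{Replica Invariants of Floquet Topological Insulators:\\
A Short Proof for Every Ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Bal and Massatt that the
$(2n+1)$-replica model of irradiated graphene is gapped at high frequency, with
bulk-difference invariant $1-2n(n+1)$. A rank argument and one quadratic
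identity replace the perturbative analysis of the multiphoton resonances. The
original theorem concerns nearly circular polarizations. The proof given here
applies to every polarization that is not linear.
\end{abstract}

\maketitle

\section{Introduction}

A gapless two-dimensional material may become a topological insulator when it is
irradiated \cite{OA}. Near a Dirac point of graphene, and in units where the
driving frequency equals $1$, the standard model is
\[
  \big(D+\eps A(t)\big)\cdot\sigma,\qquad A(t)=(\cos t,\,m\sin t),
\]
where $D=-i(\partial_x,\partial_y)$, $\sigma=(\sigma_1,\sigma_2)$, and
$\sigma_{1,2,3}$ are the Pauli matrices. High frequency corresponds to small
$\eps>0$. The polarization is circular for $m=\pm1$, linear for $m=0$, and
elliptic otherwise.

Keeping the temporal Fourier modes $|k|\le n$ gives the $(2n+1)$-replica model,
whose hierarchy of gaps was described in \cite{PFU}. The main result of Bal and
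Massatt \cite[Theorem 3.1]{BM} is that, for $m_0$ close to $1$ and
$0<\eps<\eps_0$, the models with $m=\pm m_0$ have a gap at energy $0$ and
bulk-difference invariant $1-2n(n+1)$. At $\eps=0$ the gap closes at momentum
$\xi=0$ and on the rings $|\xi|=\ell$, $1\le\ell\le n$. Their proof expands the
eigenvalue problem to order $\eps^{2\ell}$ near each ring and reduces it to a
$4\times4$ and then a $2\times2$ system. It computes the coupling that opens the
gap, and finally adds up the limiting curvatures of the reduced systems.

Shorter arguments are known for exactly circular polarization, where the model
coincides with one for rhombohedral graphene. The Hamiltonian is then tridiagonal
and rotation covariant. Frazier and Bal \cite{FB} obtain the gap for $\xi\ne0$
from the fact that its spectrum is both simple and symmetric, and they compute the
invariant from angular momenta at $\xi=0$ and at infinity. Li
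\cite[Theorem 1]{Li} gives that computation in terms of projectors. Earlier
angular momentum formulas for Chern numbers appear in \cite[Appendix C]{FBG} and
\cite{VJ}.

Both structures are lost when $m\ne\pm1$, and stability of the gap under small
perturbations does not recover the theorem. Indeed, the gap has size $\eps^{2n}$
\cite{BM} while the perturbation has size $\eps|m-1|$, so no fixed $m_0\neq1$ is
reached as $\eps\to0$. For such $m_0$, the only earlier proof we know of goes
through the ring expansions of \cite{BM}.

\medskip

The purpose of this paper is to remove these expansions. By symmetry, a zero
eigenvalue is at least double. Conjugating the Hamiltonian by
$\mathrm{diag}(\eps^k)$ preserves its rank and produces, as $\eps\to0$, a two-term
recursion in which the coupling survives. For $\xi\ne0$, subtracting the squared
moduli of its two components shows that this recursion cannot have two independent
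solutions. This treats all rings at once. It also applies to every $m\neq0$, a
case left open in \cite[Section 3.1]{BM}. Once the gap is known, we deform to $m=1$
and repeat the short computation of \cite{FB,Li}.

The gap argument is the new part of the proof. The spectral symmetry was noted in
\cite{BM}, and its use against a bound on multiplicities is taken from
\cite[Theorem 2.2]{FB}. Diagonal conjugations (see, e.g., \cite{HN}) and invariant
cones (see, e.g., \cite{Wo}) are standard devices. The proof does not invoke any
result of the papers cited here.

Section \ref{sec:model} defines the model and the invariant. The theorem is stated
and proved in section \ref{sec:top}, and its scope is discussed in section
\ref{sec:conclu}.

\section{The replica model}
\label{sec:model}

This section fixes the notation, which follows \cite[Section 3.1]{BM}.

\subsection{Bulk Hamiltonian}
Let $n\ge1$, identify $\xi\in\Rm^2$ with $\xi_1+i\xi_2$, and set
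\[
  \xi\cdot\sigma=\begin{pmatrix}0&\bar\xi\\ \xi&0\end{pmatrix},\qquad
  B=\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix},\qquad
  \alpha=\frac{1+m}2,\quad \beta=\frac{1-m}2,
\]
so that $\alpha^2-\beta^2=m$. A vector $\psi\in\Cm^{4n+2}$ consists of the replicas
$\psi_k=(u_k,v_k)^t$, $|k|\le n$, and a $2\times2$ matrix acts on each of them
separately. With $\psi_{\pm(n+1)}=0$, the Hermitian matrix $H=H(\xi)$ is defined by
\begin{equation}\label{eq:H}
  (H\psi)_k=(k+\xi\cdot\sigma)\psi_k+\eps\,(B\psi_{k-1}+B^*\psi_{k+1}),
  \qquad |k|\le n.
\end{equation}
Since $H(\xi)=\xi\cdot\sigma+H(0)$, we have
\begin{equation}\label{eq:ell}
  |H(\xi)\psi|\ge\big(|\xi|-\|H(0)\|\big)|\psi|.
\end{equation}
Hence there is a gap at $E=0$, uniform in $\xi$, as soon as every $H(\xi)$ is
invertible.

\subsection{Bulk-difference invariant}
When there is a gap, let $\Pi(\xi)$ be the projector onto the negative spectrum of
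$H(\xi)$ and define
\begin{equation}\label{eq:W}
  W_n=\frac1{2\pi i}\int_{\Rm^2}\omega,\qquad
  \omega=\tr\,\Pi\,d\Pi\wedge d\Pi .
\end{equation}
This is the Kubo formula used in \cite{BM}, with inner products antilinear in the
first slot. To see this, insert
$\langle\phi,\partial\Pi\,\phi'\rangle=\langle\phi,\partial H\phi'\rangle/(h-h')$
for eigenpairs $(h,\phi)$, $(h',\phi')$ with $h<0<h'$. Writing $W_n^\pm$ for the
value at $m=\pm m_0$, the bulk-difference invariant is
\[
  W_n^d=W_n^--W_n^+.
\]

\begin{remark}
Equation \eqref{eq:H} is the definition that opens \cite[Section 3.1]{BM}. The block
matrices displayed in that paper have $B$ and $B^*$ interchanged. This amounts to
$m\to-m$ and would reverse the overall sign of $W_n^d$.
\end{remark}

\section{Topology of the replica model}
\label{sec:top}

We first compute the bulk invariant and then recall its meaning for interface
transport.

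\subsection{Gap and bulk invariant}
The result of \cite{BM} is the case of the following theorem in which $I$ is a small
neighborhood of $1$.

\begin{thm}\label{thm:main}
Let $n\ge1$ and let $I\subset(0,\infty)$ be any compact interval containing $1$.
There is $\eps_0>0$ such that, for all $m_0\in I$ and $0<\eps<\eps_0$, the
Hamiltonians \eqref{eq:H} with $m=\pm m_0$ have a gap at $E=0$, the
bulk-difference invariant is well defined, and
\[
  W_n^d=1-2n(n+1).
\]
\end{thm}

\begin{proof}
Changing $m$ to $-m$ replaces $H$ by $\sigma_1\overline H\sigma_1$. This preserves
the spectrum and changes the sign of the purely imaginary form $\omega$. We may thus
assume $m\in I$, and must show that there is a gap and that $W_n=n(n+1)-\frac12$.
There are three steps:
\begin{enumerate}
\item the gap is open for all $m\in I$ and $0<\eps<\eps_0$;
\item $W_n$ is constant on this set of parameters;
\item at $m=1$, it is a trace at $\xi=0$.
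\end{enumerate}

\medskip
{\bf Step 1:} The gap.

If no $\eps_0$ works, then $H$ is singular along a sequence of parameters
$(\xi,m,\eps)$ with $m\in I$ and $0<\eps\to0$. By \eqref{eq:ell}, we may assume that
$(\xi,m)\to(\xi_*,m_*)\in\Rm^2\times I$.

\smallskip
{\em The case $\xi_*\ne0$.}
Every traceless $2\times2$ matrix $X$ satisfies $\sigma_2\overline X\sigma_2=-X^*$.
The antiunitary map $(C\psi)_k=\sigma_2\overline{\psi_{-k}}$ therefore anticommutes
with $H$. So the nonzero eigenvalues come in pairs $\pm E$ and the rank of $H$ is
even. Along our sequence, this rank is thus at most $4n$. The same holds for the
similar matrix $L=\mathrm{diag}(\eps^{-k})\,H\,\mathrm{diag}(\eps^{k})$, given by
\[
  (L\psi)_k=(k+\xi\cdot\sigma)\psi_k+B\psi_{k-1}+\eps^2B^*\psi_{k+1}.
\]
Having rank at most $4n$ is a closed condition. Hence, at $(\xi_*,m_*,0)$, the kernel
of $L$ has dimension at least two. This contradicts the following fact.

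\begin{prop}\label{prop:cone}
For $m>0$ and $\xi\ne0$, the recursion
\begin{equation}\label{eq:rec}
  ku_k+\bar\xi v_k=-\alpha v_{k-1},\qquad
  \xi u_k+kv_k=-\beta u_{k-1},\qquad |k|\le n,
\end{equation}
with $\psi_{-n-1}=0$ does not have two linearly independent solutions.
\end{prop}

\begin{proof}
Suppose that it does, and let $\ell=|\xi|$. The first nonzero replica $\psi_j$ of a
nonzero solution satisfies $(j+\xi\cdot\sigma)\psi_j=0$. Hence $j=\pm\ell$ and
$|u_j|=|v_j|\ne0$; in particular $\ell\in\{1,\dots,n\}$. Taking a linear combination,
we find a nonzero solution with $u_\ell=0$, which must then start at $j=-\ell$.

Subtract the squared moduli of the two equations \eqref{eq:rec}. The cross terms
cancel, and
\begin{equation}\label{eq:cone}
  (\ell^2-k^2)\big(|v_k|^2-|u_k|^2\big)=\alpha^2|v_{k-1}|^2-\beta^2|u_{k-1}|^2 .
\end{equation}
If $|u_{k-1}|\le|v_{k-1}|\ne0$, the right-hand side is at least $m|v_{k-1}|^2>0$. The
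property $|u_k|\le|v_k|\ne0$ therefore propagates from $k=-\ell$ to $k=\ell-1$. At
$k=\ell$, the right-hand side of \eqref{eq:cone} is then positive while the left-hand
side vanishes.
\end{proof}

{\em The case $\xi_*=0$.}
Here we use the usual second-order elimination, as in \cite{BM}. Let $H\psi=0$ with
$\psi\ne0$. The matrix obtained from $H$ by deleting replica $0$ tends to the
invertible matrix $\mathrm{diag}(k)_{k\ne0}$. The rows $k\ne0$ thus determine $\psi$
from $\psi_0$, so that $\psi_0\ne0$, and they give
\[
  \psi_1=-\eps\,(B+o(1))\psi_0,\qquad \psi_{-1}=\eps\,(B^*+o(1))\psi_0 .
\]
Since $BB^*-B^*B=m\sigma_3$, the row $k=0$ becomes
\[
  (\xi\cdot\sigma+\eps^2m\sigma_3)\psi_0=o(\eps^2)\,\psi_0 .
\]
This is impossible, because the left-hand side has norm
$(|\xi|^2+\eps^4m^2)^{1/2}|\psi_0|$ and $m\to m_*>0$.

\medskip
{\bf Step 2:} Deformation to $m=1$.

Write $\xi=(x_1,x_2)/x_3$ with $x$ in the upper hemisphere of $\Sm^2$. Then $\Pi$ is
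the negative spectral projector of
\[
  x_3H(\xi)=x_1\sigma_1+x_2\sigma_2+x_3H(0).
\]
By Step 1, this matrix is invertible on the closed hemisphere $\Sm^2_+$. So $\Pi$ is
smooth in $(x,m,\eps)$ up to the equator, where it equals
$\frac12(1-x_1\sigma_1-x_2\sigma_2)$. In particular, \eqref{eq:W} converges and the
projectors for $\pm m_0$ glue along the equator, so that $W_n^d$ is well defined.

Given a segment $\Gamma$ in $I\times(0,\eps_0)$, consider $\omega$ on the cylinder
$\Sm^2_+\times\Gamma$. It is closed: $d\omega=\tr(d\Pi)^3=0$ because $d\Pi$
anticommutes with the involution $2\Pi-1$. It vanishes on the lateral boundary, where
$\Pi$ depends on a single angle. By Stokes' theorem, $W_n$ takes the same value at
both ends of $\Gamma$. We may therefore assume $m=1$ and $\eps<1$.

\medskip
{\bf Step 3:} The value at $m=1$, following \cite{FB,Li}.

Now $\beta=0$, and the coupling only joins $v_{k-1}$ to $u_k$. Let $J$ be the diagonal
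matrix equal to $k-\frac12$ on $u_k$ and to $k+\frac12$ on $v_k$. Then
$H(re^{i\theta})=e^{i\theta J}H(r)e^{-i\theta J}$, whence
$\partial_\theta\Pi=i[J,\Pi]$. Using cyclicity of the trace and then $\Pi^2=\Pi$, we
find
\[
  \tr\,\Pi[\partial_r\Pi,\partial_\theta\Pi]
  =i\tr\,J\big[\Pi,[\Pi,\partial_r\Pi]\big]
  =i\,\partial_r\tr\,J\Pi .
\]
At $r=\infty$, all diagonal entries of $\Pi$ equal $\frac12$, so
$\tr J\Pi=\frac12\tr J=0$. Integrating gives
\[
  W_n=-\tr\,J\Pi(0).
\]
The matrix $H(0)$ is the direct sum of $-n$ on $u_{-n}$, of $n$ on $v_n$, and of the
blocks
\[
  \begin{pmatrix}k-1&\eps\\ \eps&k\end{pmatrix}
  \quad\text{on }(v_{k-1},u_k),\qquad -n<k\le n.
\]
These blocks are negative definite for $k\le-1$, indefinite for $k=0,1$, and positive
definite for $k\ge2$. Since $J$ is scalar on each block, $\tr J\Pi(0)$ is the sum of
the entries of $J$ over the replicas $k<0$ and the coordinate $v_0$. Thus
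\[
  W_n=2(1+\dots+n)-\tfrac12=n(n+1)-\tfrac12,
\]
and $W_n^d=-2W_n=1-2n(n+1)$.
\end{proof}

\begin{remark}
For $n=0$, the matrix \eqref{eq:H} is gapless and \cite{BM} uses instead the effective
$2\times2$ system, which here reads $\xi\cdot\sigma+\eps^2m\sigma_3$. Steps 2 and 3
apply to it, with $\Pi(0)$ the projector onto $v_0$, and give $W_0^d=1$.
\end{remark}

\subsection{Interface transport}
In \eqref{eq:H}, replace $\xi$ by $D$ and $m$ by a smooth function $m(y)$ equal to
$\pm m_0$ for $\pm y$ large, and call the resulting operator $H_I$. Let $P(x)$ and
$\varphi(E)$ be smooth functions that rise from $0$ to $1$ on compact intervals, the
second of which lies in a gap around $0$ common to both bulk Hamiltonians. The
bulk-interface correspondence of \cite{Bal}, as applied in \cite[Theorem 3.2]{BM},
states that $\sigma_I=\Tr\,i[H_I,P]\varphi'(H_I)$ satisfies $2\pi\sigma_I=-W_n^d$. We
do not reprove this separate result. Together with Theorem \ref{thm:main}, it gives
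\[
  2\pi\sigma_I=2n(n+1)-1
\]
for every $m_0>0$ and all sufficiently small $\eps>0$.

\section{Conclusions}
\label{sec:conclu}

The gap on the ring $|\xi|=\ell$ opens only at order $\eps^{2\ell}$, yet its existence
can be proved without any expansion to that order. It follows from the parity of the
rank and from \eqref{eq:cone}, where the polarization matters only through the sign of
$\alpha^2-\beta^2=m$. No reduced Hamiltonians, multiphoton amplitudes, or limits of
concentrating curvature are needed on the rings.

The argument gives neither an explicit $\eps_0$ nor the sizes of the gaps, for which
the expansions of \cite{BM} remain useful. At the single value $m_0=1$, the tridiagonal
argument of \cite{FB} may replace Step 1 and is shorter. Finally, some restriction on
$\eps$ is necessary: for $n\ge2$ and $m=1$, the block $k=2$ in Step 3 is singular at
$\eps=\sqrt2$, which is one of the phase transitions found in \cite{FB}.

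\begin{thebibliography}{10}

\bibitem{Bal}
G.~Bal.
\newblock Topological invariants for interface modes.
\newblock {\em Comm. Partial Differential Equations}, 47:1636--1679, 2022.

\bibitem{BM}
G.~Bal and D.~Massatt.
\newblock Multiscale invariants of Floquet topological insulators.
\newblock {\em Multiscale Model. Simul.}, 20:493--523, 2022.
\newblock Numbering refers to arXiv:2101.06330.

\bibitem{FBG}
C.~Fang, B.~A. Bernevig, and M.~J. Gilbert.
\newblock Topological crystalline superconductors with linearly and projectively
represented $C_n$ symmetry.
\newblock arXiv:1701.01944, 2017.

\bibitem{FB}
M.~Frazier and G.~Bal.
\newblock Quantum anomalous Hall phases in gated rhombohedral graphene.
\newblock arXiv:2509.05439, 2025.

\bibitem{HN}
N.~Hatano and D.~R. Nelson.
\newblock Localization transitions in non-Hermitian quantum mechanics.
\newblock {\em Phys. Rev. Lett.}, 77:570--573, 1996.

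\bibitem{Li}
Y.~Li.
\newblock Interface invariants of rhombohedral graphene with layer-dependent
potentials and couplings.
\newblock arXiv:2611.29093, 2026.

\bibitem{OA}
T.~Oka and H.~Aoki.
\newblock Photovoltaic Hall effect in graphene.
\newblock {\em Phys. Rev. B}, 79:081406, 2009.

\bibitem{PFU}
P.~M. Perez-Piskunow, L.~E.~F. Foa~Torres, and G.~Usaj.
\newblock Hierarchy of Floquet gaps and edge states for driven honeycomb lattices.
\newblock {\em Phys. Rev. A}, 91:043625, 2015.

\bibitem{VJ}
T.~Van~Mechelen and Z.~Jacob.
\newblock Quantum gyro-electric effect: Photon spin-1 quantization in continuum
topological bosonic phases.
\newblock arXiv:1806.01395, 2018.

\bibitem{Wo}
M.~Wojtkowski.
\newblock Invariant families of cones and Lyapunov exponents.
\newblock {\em Ergodic Theory Dynam. Systems}, 5:145--161, 1985.

\end{thebibliography}

\end{document}
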